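\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Principal-Agent Hypothesis Testing with Uncertain Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator (the \emph{principal}) offers a menu of contracts to a company (the \emph{agent}), which may pay for a trial and is then licensed to earn an amount that depends on the evidence. Bates, Jordan, Sklar and Soloff proved that a menu is maximin optimal exactly when its licenses are rescaled $e$-values, provided that the agent knows the quality of its product. They left open how much stricter the principal must be when the agent is unsure. We answer this question under their maximin criterion, allowing arbitrary private beliefs. For utilities linear in the license, a menu is maximin optimal if and only if the set of measures under which it consists of $e$-values is closed under an exponential tilt. There is a largest maximin menu, and in finite models a linear program approximates it to any accuracy. For a simple null, an unrestricted alternative and fixed weights on true and false discoveries, we find this menu in closed form. It can contain licenses that would harm the principal if offered alone. In general, excluding such licenses can cost a factor proportional to the ratio of market size to trial cost.
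\end{abstract}

\section{Introduction}

A company that sponsors a clinical trial knows more about its drug than the regulator does, but it rarely knows whether the drug works. The same is true of a scientist planning a study and of an engineer proposing a feature. Each holds a belief, and each decides on the strength of that belief whether an experiment is worth its cost. A regulator who makes bluffing unprofitable has dealt with those who know their proposals are worthless. She may still attract long shots, whose approval does harm on average.

\citet{bates2022} model this interaction as a contract between a \emph{principal} and an \emph{agent}. The agent picks a license function $f$ from a menu, pays $C$ for a trial with outcome $Z$, and may then earn $f(Z)$. Their main theorem says that a menu maximizes the principal's worst-case utility if and only if it is \emph{incentive-aligned}: each $f/C$ is an $e$-value, that is, has mean at most one under every null. They recommend the menu of all such licenses. Both conclusions assume that the agent knows the true parameter. In their Section~4.1 they name this assumption as a major limitation and ask how much stricter the protocol should be without it.

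In this work we remove the assumption. Theorem~\ref{thm:tilt} characterizes the maximin menus for agents with arbitrary private beliefs, in an arbitrary statistical model; for agents who know the parameter it returns the $e$-value condition. It implies that there is a largest maximin menu, which Theorem~\ref{thm:ladder} approximates through linear inequalities. Theorem~\ref{thm:formula} treats a principal who knows the null distribution, assumes nothing about the alternative, and puts fixed weights on true and false discoveries. It replaces the condition $\E_0 f\le C$ by an explicit inequality $\rho(f)\le C$, which holds if and only if $f$ belongs to some maximin menu. Theorem~\ref{thm:general} gives a characterization for nonlinear utilities and multi-round trials.

The new difficulty is that licenses can no longer be examined one at a time. Whether a license is harmful depends on who selects it, and that depends on the rest of the menu.

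\subsection{Licenses protect one another: a simple example}
\label{sec:example}

Let the market be worth $R>4C$ and put $\varepsilon=C/(4R)$. A drug is ineffective ($\theta=0$), marginal ($\theta=1$) or a breakthrough ($\theta=2$). The trial shows response $A$, response $B$, or neither. The table gives the probabilities and the regulator's utility per dollar of license.

\begin{center}
\begin{tabular}{|l||c|c|c||c|}
\hline
quality & $P(A)$ & $P(B)$ & $P(\text{neither})$ & utility per dollar\\
\hline\hline
$\theta=0$ & $\varepsilon$ & $0$ & $1-\varepsilon$ & $-1$\\
$\theta=1$ & $1/3$ & $2/3$ & $0$ & $\varepsilon$\\
$\theta=2$ & $1$ & $0$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}

The company assigns probabilities $(q_0,q_1,q_2)$ to the three cases. Let $f_A$ pay $R$ on response $A$ and nothing otherwise, and define $f_B$ likewise. Under $f_A$ an ineffective drug recovers only a quarter of the trial cost, so $f_A$ is incentive-aligned.

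\begin{itemize}
\item \textbf{Case 1: one license.} Suppose the regulator offers a single license $f$ with $f(A)>4C$, such as $f_A$. Its expected payouts under $\theta=0,1$ satisfy $\beta_0>4\varepsilon C$ and $\beta_1>4C/3$. A company with $q_1=C/\beta_1<3/4$ and $q_0=1-q_1$ expects $C+q_0\beta_0>C$, so it runs the trial. The regulator's expected utility is $\varepsilon C-q_0\beta_0<0$. Hence a license that never hurts the regulator when offered alone pays a breakthrough at most $4C$.
\item \textbf{Case 2: two licenses.} Suppose she offers both $f_A$ and $f_B$. The second never pays an ineffective drug. A company that prefers $f_A$ has $q_1/3\le\varepsilon q_0+q_2$, and it runs the trial only if $\varepsilon q_0+q_1/3+q_2>4\varepsilon$. Together these give $q_2>\varepsilon$, so the regulator's expected utility is at least $R(q_2-\varepsilon q_0)>0$. No belief hurts her, and a company that knows it has a breakthrough earns $R$.
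\end{itemize}

The license $f_B$ draws away the companies that would misuse $f_A$. On breakthroughs, the pair beats every menu of individually harmless licenses by a factor of at least $R/(4C)$. For a \$10 million trial and a \$1 billion market, this factor is $25$.

\subsection{Related work}

\citet{tetenov2016} showed that testing at level $C/R$ is maximin optimal against informed agents, and gave conditions under which that test remains so when the agent is uncertain. \citet{bates2022} introduced menus of licenses and connected them to $e$-values. We keep their contract and their optimality criterion.

The closest results for uncertain agents concern one test of level $\alpha$ with reward $R$. \citet{bates2023} bound the posterior probability that an approved proposal is null by $\alpha R/C$. \citet{shi2024} improve this to $\alpha(R-C)/\{(1-\alpha)C\}$, sharpen it further when the power is known, allow risk aversion, and derive a maximin threshold. These bounds use the agent's decision to enter. We also use its choice among licenses, and we optimize over all menus. The threshold implied by the bound just quoted is the case of Theorem~\ref{thm:formula} in which the license pays either $R$ or nothing. Sections~\ref{sec:example} and~\ref{sec:graded} show that the largest maximin menu is strictly better than anything that can be certified one license at a time.

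\citet{shi2025} do use self-selection. They study two states and a known power function, let the principal set the cost of each contract, and characterize the menus that elicit the agent's prior. Here the cost is fixed and the parameter space is arbitrary. \citet{singh2026} show that a prescribed set of evidence distributions can be screened out exactly if and only if it is closed and convex. In our problem the set to be screened out is the unknown. \citet{ramdas2026} constructs truthful menus of admissible $e$-values, including for agents who know their effect size but not a nuisance parameter. \citet{chugg2026} characterize the sequential contracts that deter null agents by $e$-processes. To our knowledge, the maximin menus have not been determined for agents who are unsure whether they are null.

We borrow several ideas. Describing a family of $e$-values by an \emph{effective null} of sub-probability measures follows \citet{larsson2025}. Studying a menu through the agent's convex value function is standard in mechanism design \citep{rochet1987,milgrom2002}. The recursion in Theorem~\ref{thm:ladder} is in the spirit of the self-generating sets of \citet{abreu1990}, and its shortest case is a state-by-state comparison of payoffs like the one in \citet{bates2023}. The function $G$ of Section~\ref{sec:formula} also arises in the study of expectiles \citep{delbaen2013}.

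\section{Maximin testing with uncertain agents}

\subsection{Setting}

The quality $\theta$ lies in a measurable space $\Theta$, split into a nonempty null set $\Theta_0$ and a nonnull set $\Theta_1$. The evidence $Z\in\Z$ is drawn from a Markov kernel $P_\theta$. Fix a cost $C$ and a market size $R$ with $0<C<R<\infty$. A \emph{license} is a measurable function $f:\Z\to[0,R]$, and $\bar\F$ is the set of all licenses. The principal announces a nonempty menu $\F\subset\bar\F$.

\begin{center}
\fbox{\begin{minipage}{6in}
\vspace{.5em}
\textbf{Statistical contract with an uncertain agent.}
\begin{enumerate}[topsep=0pt,itemsep=0pt]
\item The agent privately learns a distribution $q$ on $\Theta$, its \emph{belief}. The quality $\theta\sim q$ stays hidden.
\item The agent either opts out, or selects $f\in\F$ and pays $C$.
\item In the second case, $Z\sim P_\theta$ is observed and the agent earns $L=f(Z)$.
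\end{enumerate}
\vspace{.5em}
\end{minipage}}
\end{center}

The principal's utility is zero if the agent opts out and $w(\theta)L$ otherwise. The weight $w$ is measurable, negative on $\Theta_0$, nonnegative on $\Theta_1$, and bounded; we scale it so that $|w|\le1$. This covers approval decisions with any bounded state-dependent utility, by reading $f/R$ as the probability of approval.

For a finite measure $q$, write $q[g]=\int g\,dq$ and let $|q|$ be its total mass. Put
\[
\beta_f(\theta)=\E_\theta f(Z),\qquad h_\F(q)=\sup_{f\in\F}q[\beta_f].
\]
The agent maximizes expected profit and opts in exactly when $h_\F(q)>C$. If it selects $f$, the principal's expected utility is $U_\F(q)=q[w\beta_f]$. We do not require the supremum to be attained. A \emph{response} is a sequence $f_n\in\F$ such that $q[\beta_{f_n}]\to h_\F(q)$ and $q[w\beta_{f_n}]$ converges, and $U_\F(q)$ is then the latter limit. Responses exist by boundedness, and a best response is a constant sequence. We fix any rule for choosing among responses, and set $U_\F(q)=0$ when the agent opts out.

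The principal knows only that beliefs lie in a class $\Q$ containing the point masses. The infimum of her average utility over populations of agents is $\inf_{q\in\Q}U_\F(q)$, and a menu is \emph{maximin} if it maximizes this quantity. A point mass at a null gives her at most zero, and the menu $\{0\}$ always gives zero. Therefore
\[
\F\text{ is maximin}\quad\Longleftrightarrow\quad U_\F(q)\ge0\ \text{ for all }q\in\Q .
\]
We call a license $f$ \emph{safe on its own} if $\{f\}$ is maximin.

\subsection{Effective nulls and tilting}

We describe a menu by the measures under which its licenses, divided by $C$, are $e$-values. It is essential to include measures of mass less than one.

\begin{definition}[Effective null]
The \emph{effective null} of a menu $\F$ is
\[
\N(\F)=\{aq:\ a\in[0,1],\ q\in\Q,\ h_\F(aq)\le C\}.
\]
\end{definition}

The probability measures in $\N(\F)$ are the beliefs that opt out. The next operation moves weight from the states the principal likes to the states she dislikes.

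\begin{definition}[Tilt-closed set]
For $s\ge0$, the \emph{tilt} of a measure $q$ is $T_sq(d\theta)=e^{-sw(\theta)}q(d\theta)$. A set $\N$ of sub-probability measures is \emph{tilt-closed} if $T_sq\in\N$ whenever $q\in\N$, $s\ge0$ and $|T_sq|\le1$.
\end{definition}

We assume that $T_sq/|T_sq|\in\Q$ for all $q\in\Q$ and $s\ge0$. This holds for the class of point masses, for the beliefs with at most $k$ support points, and for the class of all beliefs.

\subsection{Optimal menus}

\subsubsection{Maximin optimality}

Our first result identifies the maximin menus for every such class $\Q$.

\begin{theorem}[Maximin if and only if tilt-closed]
\label{thm:tilt}
For any menu $\F$, the following are equivalent.
\begin{enumerate}[label=(\roman*),topsep=0pt,itemsep=0pt]
\item $\F$ is maximin.
\item $\N(\F)$ is tilt-closed.
\item $h_\F(T_sq)\le\max\{h_\F(q),\,C|T_sq|\}$ for all $q\in\Q$ and $s\ge0$.
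\end{enumerate}
In particular, whether a menu is maximin does not depend on how the agent chooses among responses.
\end{theorem}

All proofs for Sections~2 and~3 are in Appendix~\ref{app:proofs}. The idea here is that the derivative of $(T_sq)[\beta_f]$ at $s=0$ is minus the principal's utility. An agent who enters is therefore harmful when a small tilt would raise its value.

\begin{remark}[Informed agents]
Let $\Q$ be the point masses. Tilting multiplies $a\delta_\theta$ by $e^{-sw(\theta)}$, which is at most one for nonnull $\theta$ and grows without bound for null $\theta$. Every effective null contains $(C/R)\delta_\theta$. So $\N(\F)$ is tilt-closed exactly when it contains $\delta_\theta$ for every null $\theta$, that is, when every $f/C$ is an $e$-value. This is the conclusion of Theorem~1 of \citet{bates2022}.
\end{remark}

\subsubsection{The largest maximin menu}

From here on, $\Q$ is the class of all beliefs. Section~\ref{sec:example} shows that a subset of a maximin menu need not be maximin. Unions behave better, because an intersection of tilt-closed sets is tilt-closed.

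\begin{prop}[The largest menu]
\label{prop:largest}
Any union of maximin menus is maximin, so there is a largest maximin menu $\F^*$. It is the menu of all rescaled $e$-values for the enlarged null $\N^*=\N(\F^*)$:
\begin{equation}
\label{eq:polar}
\F^*=\{f\in\bar\F:\ q[\beta_f]\le C\text{ for all }q\in\N^*\}.
\end{equation}
Among maximin menus, $\F^*$ maximizes participation and expected license at every belief. It also maximizes the principal's utility in every population of informed agents.
\end{prop}

Thus $\F^*$ takes over the role that the menu of all $e$-values plays in Theorem~2 and Proposition~3 of \citet{bates2022}. The description~\eqref{eq:polar} is implicit, and the remaining work is to make it explicit.

\subsubsection{Computing the largest menu}

In Section~\ref{sec:example}, one license was protected by a second. The second could in turn be protected by a third, and so on.

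\begin{definition}[Ladder]
A \emph{ladder} with step $\delta\in(0,1)$ and length $N\le\infty$ consists of licenses $f_0,\dots,f_N$ and numbers $t_0,\dots,t_N\in[0,1]$ such that
\begin{equation}
\label{eq:ladder}
\bigl(1-\delta w(\theta)\bigr)\beta_{f_n}(\theta)\le(1-t_n)C+t_n\beta_{f_{n+1}}(\theta)\qquad\text{for all }\theta\text{ and }n.
\end{equation}
For finite $N$ we require $t_N=0$ and set $f_{N+1}=0$. For $N=\infty$ the sequences are infinite. Let $\F_{\delta,N}$ be the set of licenses that occur as $f_0$ in such a ladder.
\end{definition}

Inequality~\eqref{eq:ladder} guarantees that an agent whose choice of $f_n$ would harm the principal strictly prefers either $f_{n+1}$ or opting out. The next theorem shows that, up to a factor $e^{-\delta}$, no other form of protection is needed.

\begin{theorem}[Ladders suffice]
\label{thm:ladder}
Every menu $\F_{\delta,N}$ is maximin. Suppose the laws $P_\theta$ are dominated by a $\sigma$-finite measure, and let $\kappa=\inf_\theta|w(\theta)|$. If $N\ge4\log(R/C)/(\kappa\delta)^2$, where $N=\infty$ when $\kappa=0$, then
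\[
e^{-\delta}\F^*\subset\F_{\delta,N}\subset\F^*.
\]
Consequently, $f\in\F^*$ if and only if $e^{-\delta}f$ starts a ladder with step $\delta$ for every $\delta\in(0,1)$.
\end{theorem}

The length does not depend on the size of $\Theta$ or $\Z$. Only the agent's value is approximated; the principal's guarantee is exact. In the variables $M_n=t_0\cdots t_{n-1}$ and $X_n=M_nf_n$, a finite ladder is a solution of the linear system
\[
\bigl(1-\delta w(\theta)\bigr)\E_\theta X_n\le(M_n-M_{n+1})C+\E_\theta X_{n+1},\qquad
0\le X_n\le RM_n,\qquad 1=M_0\ge\dots\ge M_{N+1}=0.
\]
Conversely, each solution gives a ladder, with $f_n=0$ and $t_n=0$ wherever $M_n=0$. So when $\Theta$ and $\Z$ are finite and $\kappa>0$, the agent finds its best response by a linear program, and the principal checks the submitted ladder directly.

\subsection{Nonlinear utility and multiple rounds}

Tilting relies on the principal's payoff being proportional to the agent's earnings in each state. Appendix~\ref{app:general} characterizes the maximin menus without this structure. It covers nonlinear utilities and agents who learn during a multi-round trial.

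\section{The largest menu in closed form}
\label{sec:formula}

One attraction of $e$-values is that the principal need only specify the null. We now find $\F^*$ for a principal in that position. Throughout this section we assume the following.
\begin{enumerate}[label=(A\arabic*),topsep=0pt,itemsep=0pt]
\item Every probability law on $\Z$ equals $P_\theta$ for some nonnull $\theta$.
\item For some $\gamma\in(0,1)$, we have $w=\gamma$ on $\Theta_1$ and $w=-(1-\gamma)$ on $\Theta_0$.
\end{enumerate}
Under (A2), $q[w\beta_f]\ge0$ says that at most a fraction $\gamma$ of the expected license goes to nulls. If $f/R$ is a probability of approval, then a menu is maximin exactly when it holds the Bayes false discovery rate at or below $\gamma$ for every private prior.

For $p\in[0,1]$ and $m>C$, define
\[
G(p)=\frac{p}{p+\gamma(1-p)},\qquad
\tau(m)=G^{-1}(C/m)=\frac{\gamma C}{m-(1-\gamma)C}.
\]
Given a license $f$ with $m=\sup_zf(z)$ and a null $\theta$, put
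\[
\psi(r)=\max\bigl\{\E_\theta(f(Z)-r)_+,\ \tau(R)\,(m-r)\bigr\},\qquad 0\le r\le m.
\]
This function is convex. Writing $\psi'$ for its right derivative, set
\begin{equation}
\label{eq:rho}
\rho_\theta(f)=\int_0^m\exp\left(-\gamma\int_0^\ell\frac{1+\psi'(r)}{\psi(r)}\,dr\right)d\ell .
\end{equation}

\begin{theorem}[The exact standard of evidence]
\label{thm:formula}
Assume (A1) and (A2). If $\Theta_0=\{\theta_0\}$, then
\[
\F^*=\{f\in\bar\F:\ \rho_{\theta_0}(f)\le C\}.
\]
For a general null, every $f\in\F^*$ has $\rho_\theta(f)\le C$ for all $\theta\in\Theta_0$. Conversely, if $f(Z)$ is stochastically largest among nulls under $\theta_0\in\Theta_0$, then $\rho_{\theta_0}(f)\le C$ implies $f\in\F^*$.
\end{theorem}

With a simple null, the principal can therefore invite the agent to propose any license and accept it when $\rho_{\theta_0}(f)\le C$. This rule is maximin, and every maximin menu must omit the licenses it refuses. The last clause of the theorem covers any nonincreasing function of a valid $p$-value that is uniform at some null.

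Two special cases link~\eqref{eq:rho} to earlier work. At the endpoint $\gamma=1$, the integral evaluates to $\psi(0)=\max\{\E_\theta f,\,Cm/R\}$, and the condition becomes the $e$-value condition of \citet{bates2022}. For a test of size $\alpha$ that pays $R$ on rejection, $\rho_\theta(f)=R\,G(\max\{\alpha,\tau(R)\})$. The condition becomes $\alpha\le\tau(R)$, the level at which the bound of \citet{shi2024} equals $\gamma$.

The proof exhibits the licenses that protect $f$. They are multiples of $(f-\ell)_+$, which give up the payout on weak evidence for a larger payout on strong evidence. For the converse, it builds a path of beliefs that must all opt out of every maximin menu, the last of which values $f$ arbitrarily close to $\rho_\theta(f)$.

The theorem also determines what can be done without this protection.

\begin{prop}[Licenses that are safe on their own]
\label{prop:alone}
Assume (A1) and (A2), with any null set. For a menu $\F$, the following are equivalent.
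\begin{enumerate}[label=(\roman*),topsep=0pt,itemsep=0pt]
\item Every $f\in\F$ is safe on its own.
\item Every $f\in\F$ with $m=\sup f>C$ has $\E_\theta f\le m\,\tau(m)$ for all $\theta\in\Theta_0$.
\item For every $r\in(0,R]$, the truncated menu $\{\min(f,r):f\in\F\}$ is maximin.
\end{enumerate}
\end{prop}

\subsection{A simple example}
\label{sec:graded}

Let $Z$ be uniform on $[0,1]$ under a simple null, and take $C=1$, $R=3$ and $\gamma=1/2$. Then $\tau(R)=1/5$ and $G(p)=2p/(1+p)$. Consider the two-step function
\[
g(z)=\one\{z\le1/5\}+\one\{z\le1/3\}.
\]
Here $\psi(r)=(8-5r)/15$ on $[0,1]$ and $\psi(r)=(2-r)/5$ on $[1,2]$, so
\[
\rho_{\theta_0}(g)=\int_0^1\Bigl(1-\frac{5\ell}{8}\Bigr)d\ell+\frac38\int_1^2(2-\ell)^2\,d\ell=\frac{13}{16}.
\]
Since $\rho_{\theta_0}$ is positively homogeneous, $f=16g/13$ lies in $\F^*$.

Now take an agent who knows that it is nonnull and that $Z$ has distribution function $G$. It values $f$ at $\frac{16}{13}(\frac13+\frac12)=\frac{40}{39}>C$. So it enters under $\F^*$, and the principal gains. By contrast, let $\tilde f$ be safe on its own, with supremum $m>C$. Because $G$ is concave, Proposition~\ref{prop:alone} and the Neyman--Pearson lemma show that the agent values $\tilde f$ at no more than $m\,G(\tau(m))=C$. This agent therefore opts out of every menu whose licenses are safe on their own.

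\section{Implications for drug approval}

Under (A1) and (A2), consider a protocol that grants the whole market and has type-I error $\alpha$, attained at some null. By Theorem~\ref{thm:formula}, it belongs to some maximin menu if and only if $R\le C/G(\alpha)$. Table~\ref{tab:fda} evaluates this bound for the three simplified FDA protocols of \citet{bates2022}. We use their trial cost and their two benefit-to-harm ratios, $10$ and $4/7$, which correspond to $\gamma=10/11$ and $\gamma=4/11$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l||r|r|r|}
\hline
Protocol & $\alpha$ & Informed agents & Uncertain, $\gamma=10/11$ & Uncertain, $\gamma=4/11$\\
\hline\hline
standard & 0.000625 & \$80.0B & \$72.7B & \$29.1B\\
modernized & 0.005 & \$10.0B & \$9.1B & \$3.7B\\
accelerated & 0.0494 & \$1.01B & \$0.92B & \$0.40B\\
\hline
\end{tabular}
\caption{The largest market for which each protocol can appear in a maximin menu, with $C=\$50$ million.}
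\label{tab:fda}
\end{table}

That each protocol is safe up to these sizes already follows from \citet{shi2024}. Theorem~\ref{thm:formula} adds that in a larger market, no further contracts offered alongside the protocol can make it safe.

\subsection{Limitations}

Theorems~\ref{thm:tilt}--\ref{thm:formula} assume a risk-neutral agent whose belief is correct. The closed form also needs (A1) and (A2). If the alternatives are restricted, the same menu remains maximin but need not be the largest, and Theorem~\ref{thm:ladder} should be used instead.

The menu $\F^*$ is best in the senses listed in Proposition~\ref{prop:largest}. We do not claim that it maximizes the principal's utility in every population of uncertain agents. A principal who knows that population may prefer a different menu.

\section{Discussion}

When agents are uncertain, the principal can still offer a menu of all $e$-values, provided she first enlarges the null until it is tilt-closed. The enlargement depends on how she weighs benefits against harms, which played no role for informed agents. Her guarantee then rests on the agent's choice of license as well as on its decision to enter. We close with two extensions.

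\paragraph{Unknown market size.}
Suppose the agent privately knows a market size $r\le R$, and both parties' payoffs depend on $\min(L,r)$. A menu is then maximin exactly when condition (iii) of Proposition~\ref{prop:alone} holds. Under (A1) and (A2), that proposition solves this variant for every null hypothesis. A license with top payout $m>C$ may have null expectation at most $\gamma Cm/\{m-(1-\gamma)C\}$. This allowance falls from $C$ to $\gamma C$ as $m$ grows.

\paragraph{Composite nulls.}
With a known market size and no stochastically largest null, Theorem~\ref{thm:formula} gives only a necessary condition. We do not know whether $\F^*$ has a closed form in that case.

\appendix

\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Write $h=h_\F$ and $U=U_\F$. The function $h$ is positively homogeneous. Let $p\in\Q$ opt in, with response $(f_n)$. Since $e^x\ge1+x$ and $\beta_{f_n}\ge0$, for every real $s$ we have
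\begin{equation}
\label{eq:envelope}
h(e^{sw}p)\ge\lim_n\bigl(p[\beta_{f_n}]+s\,p[w\beta_{f_n}]\bigr)=h(p)+sU(p).
\end{equation}

(i)$\Rightarrow$(iii). Let $p=T_sq/|T_sq|\in\Q$. If $h(p)\le C$, then $h(T_sq)\le C|T_sq|$. Otherwise $p$ opts in and $U(p)\ge0$, so \eqref{eq:envelope} gives $h(q)=|T_sq|\,h(e^{sw}p)\ge|T_sq|\,h(p)=h(T_sq)$.

(iii)$\Rightarrow$(ii). By homogeneity, (iii) holds for multiples of beliefs in $\Q$. If $q\in\N(\F)$ and $|T_sq|\le1$, its right side is at most $C$.

(ii)$\Rightarrow$(i). Suppose $U(p)<0$ for some $p\in\Q$. Then $h(p)>C$, so $q=Cp/h(p)$ has $|q|<1$ and $h(q)=C$. Thus $q\in\N(\F)$. For small $s>0$ we have $|T_sq|\le1$. But \eqref{eq:envelope} at $-s$ gives $h(T_sq)>h(q)=C$, contradicting (ii).

Condition (ii) does not involve the choice of responses, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:largest}]
The effective null of a union of menus is the intersection of their effective nulls. Intersections of tilt-closed sets are tilt-closed, so Theorem~\ref{thm:tilt} gives the first claim. The right side of~\eqref{eq:polar} contains $\F^*$ and has effective null $\N^*$. It is therefore maximin, and so equals $\F^*$.

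The value $h_\F(q)$ increases with $\F$, and hence so do participation and expected license. Under a maximin menu, an informed null agent opts out. An informed nonnull agent gives the principal $w(\theta)h_\F(\delta_\theta)\one\{h_\F(\delta_\theta)>C\}$, which also increases with $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Let $\F=\F_{\delta,N}$ and let $f_0\in\F$ start a ladder. Deleting $f_0$, and appending the zero license if $N<\infty$, shows that $f_1\in\F$. If $q$ opts in, integrating~\eqref{eq:ladder} gives
\[
\delta\,q[w\beta_{f_0}]\ge q[\beta_{f_0}]-h_\F(q).
\]
This holds for every $f_0\in\F$, and the right side tends to zero along any response. So $\F$ is maximin, and $\F\subset\F^*$.

Now let $\xi$ be a $\sigma$-finite measure dominating the model. We claim that for each $f\in\F^*$ there are $g\in\F^*$ and $t\in[0,1]$ such that
\begin{equation}
\label{eq:step}
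e^{-\delta w}\beta_f\le(1-t)e^\delta C+t\beta_g\quad\text{on }\Theta.
\end{equation}
Every mixture $\int P_\theta\,q(d\theta)$ has a density in $L^1(\xi)$. So by~\eqref{eq:polar}, $\F^*$ defines a bounded, convex, weak-$*$ closed subset of $L^\infty(\xi)$, which is weak-$*$ compact by the Banach--Alaoglu theorem. Hence the set $K$ of all possible right sides of~\eqref{eq:step} is convex, and compact in the product topology of $\R^\Theta$. Let $S\subset\Theta$ be finite. If no member of $K$ dominated $e^{-\delta w}\beta_f$ on $S$, separation in $\R^S$ would give a belief $q$ on $S$ with
\[
h_{\F^*}(T_\delta q)\ge q[e^{-\delta w}\beta_f]>\max\{e^\delta C,\ h_{\F^*}(q)\}.
\]
As $|T_\delta q|\le e^\delta$, this contradicts Theorem~\ref{thm:tilt}(iii). So~\eqref{eq:step} can be met on every finite set, and by compactness of $K$ it can be met on $\Theta$.

Starting from $g_0=f$, apply the claim repeatedly to obtain $g_n\in\F^*$ and $t_n\in[0,1]$. Put $\eta=(\kappa\delta)^2/4$ and $f_n=e^{-\delta-n\eta}g_n$. The inequality $1-x\le e^{-x-x^2/4}$ for $|x|\le1$ gives $1-\delta w\le e^{-\delta w-\eta}$. Therefore
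\[
(1-\delta w)\beta_{f_n}\le e^{-\delta-(n+1)\eta}\bigl\{(1-t_n)e^\delta C+t_n\beta_{g_{n+1}}\bigr\}\le(1-t_n)C+t_n\beta_{f_{n+1}}.
\]
This is an infinite ladder starting at $e^{-\delta}f$. If $N$ is finite, then $N\eta\ge\log(R/C)$, so $f_N\le e^{-\delta}C$ and $(1-\delta w)\beta_{f_N}\le C$. We may thus end the ladder with $t_N=0$.

For the last assertion, note that by~\eqref{eq:polar} a license $f$ lies in $\F^*$ as soon as $e^{-\delta}f$ does for every $\delta\in(0,1)$.
\end{proof}

The remaining proofs assume (A1) and (A2). For $m>C$ put $a(m)=1-(1-\gamma)C/m\in(\gamma,1)$. Direct calculation gives
\begin{equation}
\label{eq:identities}
a(m)\tau(m)=\frac{\gamma C}{m},\qquad
a(m)\tau(m)+1-a(m)=\frac Cm,\qquad
\gamma\,\frac{1-\tau(m)}{\tau(m)}=\frac mC-1 .
\end{equation}
The following lemma is the argument of \citet{shi2024}, applied to a general license.

\begin{lemma}
\label{lem:alone}
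Let $m>C$. If a license $g\le m$ has $\E_\theta g\le m\,\tau(m)$ for every null $\theta$, then $g$ is safe on its own.
\end{lemma}

\begin{proof}
Let $q$ opt in. Then $C<q[\beta_g]\le m\{q(\Theta_0)\tau(m)+1-q(\Theta_0)\}$, so $q(\Theta_0)<a(m)$ by~\eqref{eq:identities}. Hence $q[\beta_g\one_{\Theta_0}]\le a(m)\,m\,\tau(m)=\gamma C$, and $q[w\beta_g]=\gamma q[\beta_g]-q[\beta_g\one_{\Theta_0}]>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
It suffices to prove the two assertions about a general null. The case $f=0$ is trivial, so let $m=\sup f>0$. Fix a null $\theta_0$ and write $P_0=P_{\theta_0}$, $c=C/R$, $\tau=\tau(R)$ and $a^*=a(R)$. Primes denote right derivatives.

\emph{Step 1: preliminaries.} Put
\[
\Psi(r)=P_0[(f-r)_+],\qquad F(r)=P_0(f\le r)=1+\Psi'(r).
\]
Since $\Psi$ is convex and $\Psi(m)=0$, the ratio $\Psi(r)/(m-r)$ is continuous and nonincreasing on $[0,m)$. Its limit at $m$ is $P_0(f=m)$. Let $\ell^*$ be the first point of $[0,m)$ at which the ratio is at most $\tau$, and let $\ell^*=m$ if there is none. Then $\psi(r)=\Psi(r)$ for $r<\ell^*$, and $\psi(r)=\tau\cdot(m-r)$ for $r\ge\ell^*$. On $[0,m)$ define
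\[
\lambda(r)=\gamma\,\frac{1+\psi'(r)}{\psi(r)}\ge0,\qquad
D(\ell)=\int_\ell^m\exp\Bigl(-\int_\ell^x\lambda(r)\,dr\Bigr)dx .
\]
Then $\lambda=\gamma F/\Psi$ on $[0,\ell^*)$, and
\begin{equation}
\label{eq:D}
D(0)=\rho_{\theta_0}(f),\qquad D'=\lambda D-1,\qquad D(\ell)\le m-\ell .
\end{equation}
Convexity of $\psi$ gives $-\psi'(r)\ge\psi(r)/(m-r)\ge\tau$. By~\eqref{eq:identities}, it follows that $\lambda(r)\le(1/c-1)/(m-r)$, with equality exactly when $r\ge\ell^*$. Integrating, for $\ell<m$ we obtain
\begin{equation}
\label{eq:Dlower}
D(\ell)\ge c\,(m-\ell),\quad\text{with equality exactly when }\ell\ge\ell^*.
\end{equation}

\emph{Step 2: sufficiency.} Suppose that $\rho_{\theta_0}(f)\le C$ and that $f(Z)$ is stochastically largest under $\theta_0$. For every null $\theta$ and every $r$, we then have $P_\theta(f\le r)\ge F(r)$ and $\E_\theta(f-r)_+\le\Psi(r)$. Define
\[
f_\ell=\frac{C\,(f-\ell)_+}{D(\ell)},\qquad 0\le\ell\le\ell^*,\ \ell<m .
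\]
By~\eqref{eq:Dlower}, each $f_\ell$ is at most $R$ and so is a license.

We first treat the endpoint $\ell^*$. If $\ell^*<m$, then $f_{\ell^*}=R(f-\ell^*)_+/(m-\ell^*)$ has null expectations at most $\tau R$. It is safe on its own by Lemma~\ref{lem:alone}. If $\ell^*=m$, then $p=P_0(f=m)\ge\tau$, and $(m-r)\lambda(r)\to\gamma(1-p)/p$ as $r\uparrow m$. Hence $D(\ell)/(m-\ell)\to G(p)$, and $f_\ell$ converges pointwise to
\[
f_{\ell^*}:=\frac{C}{G(p)}\,\one\{f=m\}.
\]
For $p<1$ we have $p=\tau(C/G(p))$, so this license is safe on its own by Lemma~\ref{lem:alone}. For $p=1$ it never exceeds $C$, so it is again safe on its own.

We now show that the menu $\{f_\ell:0\le\ell\le\ell^*\}$ is maximin. Let $q$ opt in, and let $\mu$ be the law of $Z$ under $q$. By bounded convergence, $\mu[f_\ell]$ is continuous in $\ell$, so it has a maximizer $\ell$. By Theorem~\ref{thm:tilt} we may assume that the agent selects $f_\ell$. If $\ell=\ell^*$, the principal's utility is nonnegative by the previous paragraph. Otherwise, put $v=\mu[(f-\ell)_+]/D(\ell)$; since the agent opts in, $v>1$. The function $r\mapsto\mu[(f-r)_+]-vD(r)$ is nonpositive on $[0,\ell^*)$ and vanishes at $\ell$. Its right derivative at $\ell$ is thus at most zero. By~\eqref{eq:D}, this gives
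\[
\frac{\gamma F(\ell)}{\Psi(\ell)}\,\mu[(f-\ell)_+]\ \ge\ v-\mu(f>\ell)\ >\ \mu(f\le\ell)\ \ge\ q(\Theta_0)F(\ell).
\]
The strict inequality forces $F(\ell)>0$, and so $\gamma\mu[(f-\ell)_+]>q(\Theta_0)\Psi(\ell)$. The right side bounds the contribution of the nulls to $\mu[(f-\ell)_+]$. Hence $q[w\beta_{f_\ell}]>0$.

The menu is therefore maximin, and $f_0\in\F^*$. As $f\le Cf/\rho_{\theta_0}(f)=f_0$, \eqref{eq:polar} gives $f\in\F^*$.

\emph{Step 3: beliefs that must opt out.} For the remaining steps, let $f\in\F^*$ and let $\theta_0$ be any null. We must show that $D(0)\le C$. If $\ell^*=0$, then $D(0)=cm\le C$, so assume $\ell^*>0$.

For a probability law $\mu$ on $\Z$, write $H(\mu)=\sup_{g\in\F^*}\mu[g]$. If $\mu\ge aP_0$ with $a\in[0,1]$, then by (A1) $\mu$ is the law of $Z$ under a belief that puts mass $a$ on $\theta_0$ and the rest on one nonnull. At this belief, a license $g$ gives the principal $(\gamma\mu-aP_0)[g]$. Since $\F^*$ is maximin, whenever $\mu\ge aP_0$ and $H(\mu)>C$ there are $g_n\in\F^*$ with
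\begin{equation}
\label{eq:response}
\mu[g_n]\to H(\mu),\qquad\lim_n\,(\gamma\mu-aP_0)[g_n]\ge0 .
\end{equation}
In that case $(1-a)R\ge\lim_n(\mu-aP_0)[g_n]\ge(1-\gamma)H(\mu)>(1-\gamma)C$, which means $a<a^*$. Therefore
\begin{equation}
\label{eq:start}
\mu\ge a^*P_0\quad\Longrightarrow\quad H(\mu)\le C .
\end{equation}

\emph{Step 4: a path of such beliefs.} Fix $b\in(0,\ell^*]$ with $b<m$, and a point $z$ with $f(z)>b$. On $[0,b]$, the function $\Psi$ is bounded away from zero. Let $a_\ell$ be the Lipschitz solution on $[0,b]$ of the linear equation
\[
a_\ell'=-\lambda(\ell)(1-a_\ell)+\frac{(a_\ell-\gamma)(1-F(\ell))}{\Psi(\ell)},\qquad a_b=a^*.
\]
Equivalently, $(a-\gamma)'=\{\lambda+(1-F)/\Psi\}(a-\gamma)-(1-\gamma)\lambda$. Solving backward from $a_b-\gamma>0$ shows that $a_\ell>\gamma$ throughout. Define measures
\[
\nu_\ell=(1-a^*)\,e^{-\int_\ell^b\lambda}\,\delta_z+\int_\ell^be^{-\int_\ell^r\lambda}\,\frac{a_r-\gamma}{\Psi(r)}\,P_0(\,\cdot\cap\{f>r\})\,dr,
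\qquad\mu_\ell=a_\ell P_0+\nu_\ell .
\]
The measure $\nu_\ell$ is nonnegative and is carried by $\{f>\ell\}$. The functions $F$ and $\lambda$ are right-continuous, and $r\mapsto P_0(\,\cdot\cap\{f>r\})$ is right-continuous in total variation. So in total variation, both paths are Lipschitz and right-differentiable on $[0,b)$, with
\[
\nu_\ell'=\lambda(\ell)\nu_\ell-\frac{a_\ell-\gamma}{\Psi(\ell)}\,P_0(\,\cdot\cap\{f>\ell\}).
\]
The functions $|\nu_\ell|$ and $1-a_\ell$ solve the same linear equation and agree at $b$. Hence $\mu_\ell$ is a probability law. Using $\lambda=\gamma F/\Psi$, we get
\begin{equation}
\label{eq:mu}
\mu_\ell'=\frac{F(\ell)}{\Psi(\ell)}\,(\gamma\mu_\ell-a_\ell P_0)+\frac{a_\ell-\gamma}{\Psi(\ell)}\,P_0(\,\cdot\cap\{f\le\ell\}).
\end{equation}

Suppose $H(\mu_\ell)>C$ for some $\ell<b$, and take $g_n$ from~\eqref{eq:response} with $a=a_\ell$. The last term of~\eqref{eq:mu} is a nonnegative measure, so $\liminf_n\mu_\ell'[g_n]\ge0$. As $\epsilon\downarrow0$,
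\[
H(\mu_{\ell+\epsilon})\ge\mu_\ell[g_n]+\epsilon\,\mu_\ell'[g_n]-o(\epsilon),
\]
uniformly in $n$, because $0\le g_n\le R$. Letting $n\to\infty$ gives $H(\mu_{\ell+\epsilon})\ge H(\mu_\ell)-o(\epsilon)$. The Lipschitz function $\ell\mapsto H(\mu_\ell)$ is therefore nondecreasing on any interval where it exceeds $C$. If it exceeded $C$ at $0$, it would still do so at $b$, contrary to~\eqref{eq:start}. Thus $\mu_0[f]\le H(\mu_0)\le C$.

\emph{Step 5: necessity.} Let $J(\ell)=\mu_\ell[(f-\ell)_+]$, which is Lipschitz on $[0,b]$. Since $\mu_\ell(f\le\ell)=a_\ell F(\ell)$, equation~\eqref{eq:mu} gives
\[
J'(\ell)=\mu_\ell'[(f-\ell)_+]-\mu_\ell(f>\ell)
=\frac{F(\ell)}{\Psi(\ell)}\bigl(\gamma J(\ell)-a_\ell\Psi(\ell)\bigr)-\bigl(1-a_\ell F(\ell)\bigr)
=\lambda(\ell)J(\ell)-1 .
\]
This is the equation that $D$ satisfies in~\eqref{eq:D}. As $J(0)=\mu_0[f]\le C$, we conclude that
\[
D(0)=J(0)+e^{-\int_0^b\lambda}\bigl(D(b)-J(b)\bigr)\le C+\bigl(D(b)-J(b)\bigr)_+ .
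\]
If $\ell^*=m$, let $b\uparrow m$ and use $D(b)-J(b)\le m-b$. If $\ell^*<m$, take $b=\ell^*$, so that $\Psi(b)=\tau\cdot(m-b)$, and choose points $z$ with $f(z)\to m$. By~\eqref{eq:identities} and~\eqref{eq:Dlower},
\[
J(b)=a^*\tau\cdot(m-b)+(1-a^*)(f(z)-b)\ \longrightarrow\ c\,(m-b)=D(b).
\]
In both cases $\rho_{\theta_0}(f)=D(0)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alone}]
A license bounded by $C$ attracts no agent, so it is safe on its own. With Lemma~\ref{lem:alone}, this shows that (ii) implies (i). The function $m\,\tau(m)=\gamma C/a(m)$ decreases in $m$, so (ii) passes to every truncated menu. Each truncated menu is then a union of maximin singletons, and Proposition~\ref{prop:largest} gives (iii).

Conversely, let $f\in\F$ have $m=\sup f>C$. Under (i), $f$ lies in the maximin menu $\{f\}$. Under (iii), it lies in the maximin menu obtained by truncating $\F$ at $m$. Both menus are bounded by $m$, so Theorem~\ref{thm:formula} applies with $R$ replaced by $m$. In the notation of its proof, for each null $\theta$ we get $D(0)\le C=cm$. By~\eqref{eq:Dlower} this forces $\ell^*=0$, which says that $\E_\theta f\le m\,\tau(m)$.
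\end{proof}

\section{Nonlinear utility and multiple rounds}
\label{app:general}

Let a menu now be any nonempty set of \emph{options}. In state $\theta$, option $x$ gives the agent expected net utility $\pi_x(\theta)$ and gives the principal expected utility $u_x(\theta)$. For each $\theta$ these are bounded in $x$, and $u_x\le0$ on $\Theta_0$. Opting out gives both parties zero, and some option is never profitable. An option may be a license, with any known utility functions for the two parties. It may also be a complete strategy in a multi-round contract, in which case the agent is free to learn from interim data.

Let $\mathcal S$ be a family of finite subsets of $\Theta$ that contains the singletons. The agent may hold any belief supported on a member of $\mathcal S$, and it opts in when $\sup_xq[\pi_x]>0$. Responses are defined as before. In this appendix only, we assume that the agent chooses among responses in the principal's favor. As before, a menu is maximin exactly when her utility is nonnegative at every belief. A \emph{lottery} $y$ is a finite mixture of options in the menu and opting out, with payoffs $\pi_y$ and $u_y$ given by averaging.

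\begin{theorem}[General utilities]
\label{thm:general}
A menu $\F$ is maximin if and only if, for every $x\in\F$, $S\in\mathcal S$ and $s,\epsilon>0$, there is a lottery $y$ such that
\begin{equation}
\label{eq:general}
\pi_x(\theta)\le\pi_y(\theta)+s\,u_y(\theta)+\epsilon\qquad\text{for all }\theta\in S.
\end{equation}
In particular, unions of maximin menus are maximin, and there is a largest one.
\end{theorem}

\begin{proof}
Fix a belief $q$ and put $V_q(s)=\sup_yq[\pi_y+s\,u_y]\ge0$, with the supremum over lotteries. We claim that the principal's utility at $q$ is nonnegative if and only if $V_q(s)\ge V_q(0)$ for all $s>0$.

If $V_q(0)=0$, the agent opts out and both statements hold. Suppose $V_q(0)>0$. A response that gives the principal $U\ge0$ shows that $V_q(s)\ge V_q(0)+sU\ge V_q(0)$. Conversely, if $V_q(1/n)\ge V_q(0)$ for all $n$, choose $x_n\in\F$ with
\[
q[\pi_{x_n}]+q[u_{x_n}]/n\ge V_q(0)-1/n^2 .
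\]
Since $q[\pi_{x_n}]\le V_q(0)$, we have $q[u_{x_n}]\ge-1/n$. By boundedness, $q[\pi_{x_n}]\to V_q(0)$. A subsequence is thus a response with nonnegative utility for the principal, which proves the claim.

So $\F$ is maximin if and only if $q[\pi_x]\le V_q(s)$ for all $x\in\F$, $s>0$, $S\in\mathcal S$ and beliefs $q$ on $S$. By separation in $\R^S$, this holds for all $q$ on $S$ exactly when $\pi_x|_S$ lies in the closure of the convex set $\{(\pi_y+s\,u_y)|_S:y\text{ a lottery}\}-\R_+^S$. That is condition~\eqref{eq:general}. Finally, enlarging a menu only adds lotteries, so the condition is preserved by unions.
\end{proof}

To recover Theorem~1 of \citet{bates2022} for capped licenses and their general utility $u(\theta,L)$, let $\mathcal S$ consist of the singletons. At a nonnull state, \eqref{eq:general} holds with $y=x$. At a null state, every profitable license has $P_\theta(L>C/2)\ge C/(2R)$, and so gives the principal at most $u(\theta,C/2)\,C/(2R)<0$. The condition therefore holds at that state exactly when no license is profitable there.

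\end{document}
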